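\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,microtype}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\baselinestretch}{1.1}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\bceil}[1]{\bigl\lceil{#1}\bigr\rceil}
\newcommand{\half}{\tfrac{1}{2}}

\title{\Large\bfseries Improper Colourings of $K_t$-Minor-Free Graphs\\ via Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Van den Heuvel and Wood showed that $K_t$-minor-free graphs can be coloured
with $t-1$ colours and defect $t-2$, and with $2t-2$ colours and clustering
$\bceil{\half(t-2)}$. We give a simpler proof of the decomposition theorem
behind both results. It rests on one observation: a smallest connected
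subgraph containing given terminals is covered by any one of its connected
subsets together with one shortest path from that subset to each terminal.
This replaces the spanning trees, the induction on blocks and the
lexicographic breadth-first search of the original proof. We also recover
the most detailed form of the decomposition theorem, with one of its bounds
reduced from $2t-6$ to $t-1$ for $t\geq5$.
\end{abstract}

\section{Introduction}
\label{Introduction}

Hadwiger \cite{Hadwiger} conjectured in 1943 that $t-1$ colours suffice to
properly colour any graph with no $K_t$ minor. Counterexamples for large $t$
were recently announced by OpenAI \cite{OpenAI}, shortly after Norin and
Steiner \cite{NS} proved that $O(t)$ colours do suffice.

The picture changes if adjacent vertices may share a colour. The components
of the subgraphs induced by the colour classes are called
\emph{monochromatic components}. A colouring has \emph{clustering} $c$ if
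none of them has more than $c$ vertices, and it has \emph{defect} $d$ if none
of them has a vertex of degree more than $d$. Kawarabayashi and Mohar
\cite{KM} coloured $K_t$-minor-free graphs with $O(t)$ colours and bounded
clustering. Dujmovi\'c, Esperet, Morin and Wood \cite{DEMW} reached the
optimal number of colours, $t-1$, using graph minor structure theory. The
following theorem uses twice as many colours, but its clustering is small and
explicit.

\begin{thm}[van den Heuvel and Wood \cite{vdHW}]\label{Clustered}\mbox{}\\*
If $t\geq4$ and $G$ has no $K_t$ minor, then $G$ has a $(2t-2)$-colouring
with clustering $\bceil{\half(t-2)}$.
\end{thm}

For bounded defect, Edwards, Kang, Kim, Oum and Seymour \cite{EKKOS} showed
that $t-1$ colours are necessary and sufficient. Their defect was
$O(t^2\log t)$, and it was later made linear.

\begin{thm}[van den Heuvel and Wood \cite{vdHW}]\label{Defective}\mbox{}\\*
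If $t\geq4$ and $G$ has no $K_t$ minor, then $G$ has a $(t-1)$-colouring with
defect $t-2$.
\end{thm}

Both results come from one decomposition. A \emph{connected partition} of $G$
is a sequence $H_1,\dots,H_\ell$ of connected induced subgraphs, called
\emph{parts}, whose vertex sets partition $V(G)$. Disjoint subgraphs are
\emph{adjacent} if some edge joins them.

\begin{thm}[van den Heuvel and Wood \cite{vdHW}]\label{Main}\mbox{}\\*
If $t\geq4$ and $G$ has no $K_t$ minor, then $G$ has a connected partition in
which each part:
\begin{enumerate}[(1)]
\setlength\itemsep{0ex}
\item is adjacent to at most $t-2$ earlier parts;
\item has maximum degree at most $t-2$; and
\item has a $2$-colouring with clustering $\bceil{\half(t-2)}$.
\end{enumerate}
\end{thm}

By (1), the parts can be labelled greedily with $t-1$ labels so that adjacent
parts have different labels. Giving each vertex the label of its part proves
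Theorem~\ref{Defective}, by (2). Giving it the pair formed by that label and
its colour from (3) proves Theorem~\ref{Clustered}.

This paper gives a simpler proof of Theorem~\ref{Main}. The simplest earlier
proof that we know is the original one, which is also presented in Wood's
survey \cite{Wood} and was extended to odd minors by Steiner \cite{Steiner}.
It takes each part to be a minimal connected subgraph containing certain
terminals, and then uses three separate arguments. Property (2) comes from
counting the leaves of spanning trees. Property (3) comes from an induction
that removes a leaf-block and changes the terminals. Property (1) comes from
a second induction, which tracks each component of the remaining graph as the
parts are removed.

We choose the parts in essentially the same way; the simplification is in
their analysis, which needs neither induction. A single count of shortest
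paths (Lemma~\ref{Layers}) gives both (2) and (3), and the $2$-colouring is
just the parity of the distance from one small set. Property (1) is read off
from the finished partition (Lemma~\ref{Clique}). The complete proof is in
Sections~\ref{Connected} and~\ref{Decompositions}.

The saving is greater for the finer properties of the partition, for which
van den Heuvel and Wood develop lexicographic breadth-first search (LexBFS).
The next theorem is an example. The \emph{quotient} of a connected partition
is obtained by contracting each part to a vertex.

\begin{thm}[van den Heuvel and Wood \cite{vdHW}]\label{Chordal}\mbox{}\\*
If $t\geq4$ and $G$ has no $K_t$ minor, then $G$ has a connected partition
whose quotient is chordal with clique number at most $t-1$, and whose parts
have bandwidth at most $t-3$.
\end{thm}

In Section~\ref{Further}, the same count of shortest paths gives
Theorem~\ref{Chordal} in a few lines. There we also prove the full
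decomposition theorem \cite[Theorem~11]{vdHW}, with one improved bound.

\section{Preliminaries}

\subsection{Notation and definitions}

Graphs are finite and simple. A set of vertices is \emph{connected} if it is
non-empty and induces a connected subgraph. We identify a component with its
vertex set. We write $N(R)$ for the set of vertices outside $R$ that have a
neighbour in $R$. A graph has a $K_t$ minor if and only if it has $t$
disjoint, pairwise adjacent, connected subgraphs.

The \emph{bandwidth} of a graph is the least $b$ for which its vertices can be
numbered $v_1,\dots,v_n$ so that every edge $v_iv_j$ has $|i-j|\leq b$. It is
an upper bound on pathwidth and treewidth, since the sets of $b+1$ consecutive
vertices form a path decomposition.

\subsection{Connected Induced Subgraphs}
\label{Connected}

Let $A$ be a set of $k\geq1$ vertices, called \emph{terminals}, in a connected
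graph $C$. A \emph{connector} of $A$ in $C$ is a connected induced subgraph
of $C$ that contains $A$ and has as few vertices as possible. In this
subsection $H$ is such a connector, and all paths, distances and
neighbourhoods are taken in $H$.

\begin{lem}\label{Layers}\mbox{}\\*
Let $R\subseteq V(H)$ be connected, and let $Z$ be a union of components of
$H-R$. For each $i\geq1$, at most $|A\cap Z|$ vertices of $Z$ are at distance
$i$ from $R$. In particular,
\begin{equation}\label{Frontier}
|N(R)|\leq|A\setminus R|. \tag{$\star$}
\end{equation}
\end{lem}

\begin{proof}
Join $R$ to each terminal outside $R$ by a shortest path. The union of $R$ and
these paths is connected and contains $A$, so it contains every vertex of $H$.
A path that meets $Z$ ends at a terminal in $Z$, and has at most one vertex at
distance $i$ from $R$. This gives the bound. For \eqref{Frontier}, take
$Z=V(H)\setminus R$ and $i=1$.
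\end{proof}

\begin{lem}\label{Colour}\mbox{}\\*
$H$ has maximum degree at most $k$, and has a $2$-colouring with clustering
$\bceil{\half k}$.
\end{lem}

\begin{proof}
The degree bound is \eqref{Frontier} with $R$ a single vertex.

Call a set \emph{heavy} if it contains more than $\half k$ terminals. Let $S$
be a maximal set, connected or empty, such that $H-S$ has a heavy component
$D$. (The empty set has this property.) Pick $v\in D$ with $S\cup\{v\}$
connected, and let $X=N(D)\cup\{v\}$. By \eqref{Frontier},
\[|X|\leq|A\setminus D|+1\leq\bceil{\half k}.\]

Colour each vertex by the parity of its distance from $X$. Adjacent vertices
of the same colour are equally far from $X$. So a monochromatic component $Y$
that is not contained in $X$ lies in one component $Z$ of $H-X$, at one
distance from $X$.

Since $N(D)\subseteq X$, the set $Z$ is inside $D$ or disjoint from $D$. Let
$R=S\cup\{v\}$ or $R=D\cup N(D)$, respectively. Then $R$ is connected,
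contains $X$ and avoids $Z$. Hence $Z$ is a component of $H-R$, and each
vertex of $Z$ is as far from $R$ as from $X$. Moreover, $Z$ is not heavy, by
the maximality of $S$ or because $D$ is heavy, respectively.
Lemma~\ref{Layers} now gives $|Y|\leq|A\cap Z|\leq\half k$.
\end{proof}

\section{Decompositions of {\boldmath\texorpdfstring{$K_t$}{Kt}}-Minor-Free Graphs}
\label{Decompositions}

Let $t\geq4$, and let $G$ have no $K_t$ minor. While the parts
$H_1,\dots,H_{i-1}$ do not cover $G$, let $C_i$ be a component of the graph
left after deleting them. For each of these parts that is adjacent to $C_i$,
choose one vertex of $C_i$ with a neighbour in that part. Let $A_i$ be the set
of chosen vertices; if there are none, let $A_i$ consist of any one vertex of
$C_i$. Let $H_i$ be a connector of $A_i$ in $C_i$. This defines a connected
partition $H_1,\dots,H_\ell$ of $G$.

\begin{lem}\label{Clique}\mbox{}\\*
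Let $0\leq i\leq\ell$, and let $C$ be a component of
$G-\bigl(V(H_1)\cup\dots\cup V(H_i)\bigr)$. The parts among $H_1,\dots,H_i$
that are adjacent to $C$ are pairwise adjacent, and there are at most $t-2$ of
them.
\end{lem}

\begin{proof}
Let $H_a$ and $H_b$ be two such parts, with $a<b$. The set $C\cup V(H_b)$ is
connected and avoids $H_1,\dots,H_{b-1}$, so it lies in $C_b$. Thus $H_a$ is
adjacent to $C_b$, and therefore to $H_b$, by the choice of $A_b$. Any $t-1$
such parts would now form a $K_t$ minor together with $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Lemma~\ref{Clique}, at most $t-2$ of $H_1,\dots,H_{i-1}$ are adjacent to
$C_i$. This gives (1), and shows that $|A_i|\leq t-2$. Lemma~\ref{Colour} then
gives (2) and (3).
\end{proof}

This completes the proof of Theorems~\ref{Clustered}, \ref{Defective}
and~\ref{Main}.

\section{Further Properties of the Decomposition}
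\label{Further}

We now check that the same partition has all the other properties listed in
\cite[Theorem~11]{vdHW}. Part (3) of the next lemma and its proof are taken
from \cite[Lemma~8]{vdHW}, and are included for completeness.

\begin{lem}\label{More}\mbox{}\\*
Let $H$ be a connector of a set $A$ of $k\geq1$ terminals in a connected graph
$C$. Then:
\begin{enumerate}[(1)]
\setlength\itemsep{0ex}
\item $H$ has bandwidth at most $k-1$;
\item each vertex of $C-V(H)$ has at most $k+1$ neighbours in $H$; and
\item if $k\geq2$, then deleting at most $k-2$ vertices from $H$ leaves a
  disjoint union of at most $k-1$ paths.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Run any breadth-first search of $H$ from a terminal, and number the
vertices $v_1,\dots,v_n$ as they are discovered. The set
$R=\{v_1,\dots,v_i\}$ is connected and contains a terminal, so
$|N(R)|\leq k-1$ in $H$ by \eqref{Frontier}. Once the search has scanned $R$,
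it has discovered exactly $R\cup N(R)$. Hence every neighbour $v_j$ of $v_i$
has $j\leq i+k-1$.

(2) Let $u\notin V(H)$ have $d\geq1$ neighbours in $H$. In
$C[V(H)\cup\{u\}]$, join $u$ to each terminal by a shortest path. Each path
contains just one neighbour of $u$, so their union misses at least $d-k$
vertices of $H$. This union is connected, contains $A$, and has only one
vertex outside $H$. Since $H$ is smallest, $d-k\leq1$.

(3) Start with a shortest path in $H$ between two terminals. While some
terminal is uncovered, add a shortest path in $H$ from it to the covered set,
and mark the last new vertex on that path. The other new vertices, if any,
induce a path with no neighbour in the previously covered set. After at most
$k-2$ additions all terminals are covered, and hence so is $H$. Delete the
marked vertices.
\end{proof}

\begin{thm}\label{Full}\mbox{}\\*
If $t\geq4$ and $G$ has no $K_t$ minor, then $G$ has a connected partition
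$H_1,\dots,H_\ell$ with the following properties for every $i$.
\begin{enumerate}[(1)]
\setlength\itemsep{0ex}
\item The part $H_i$ has:
  \begin{enumerate}[(a)]
  \setlength\itemsep{0ex}
  \item maximum degree at most $t-2$;
  \item bandwidth, pathwidth and treewidth at most $t-3$;
  \item a $2$-colouring with clustering $\bceil{\half(t-2)}$; and
  \item a set of at most $t-4$ vertices whose deletion leaves a disjoint union
    of at most $t-3$ paths.
  \end{enumerate}
\item If $C$ is a component of $G-\bigl(V(H_1)\cup\dots\cup V(H_i)\bigr)$,
  then:
  \begin{enumerate}[(a)]
  \setlength\itemsep{0ex}
  \item the parts among $H_1,\dots,H_i$ that are adjacent to $C$ are pairwise
    adjacent, and there are at most $t-2$ of them; and
  \item no vertex of $C$ has more than $\min\{t-1,\,2t-6\}$ neighbours in any
    one of $H_1,\dots,H_i$.
  \end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
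Take the partition from Section~\ref{Decompositions}, in which
$|A_i|\leq t-2$. Property (1) follows from Lemmas~\ref{Colour}
and~\ref{More}; if $|A_i|=1$, then $H_i$ is a single vertex and (1d) is
trivial. Property (2a) is Lemma~\ref{Clique}.

For (2b), let $u\in C$ have a neighbour in $H_j$, where $j\leq i$. Then
$u\in C_j\setminus V(H_j)$, so $u$ has at most $|A_j|+1\leq t-1$ neighbours in
$H_j$ by Lemma~\ref{More}\,(2). This settles the case $t\geq5$, where
$t-1\leq2t-6$. Suppose that $t=4$ and $u$ has three neighbours in $H_j$. Then
$|A_j|=2$, and $H_j$ is a path between the two terminals. These were chosen
for two different earlier parts, which are adjacent by Lemma~\ref{Clique}. So
$H_j$ extends through those parts to a cycle that avoids $u$. This cycle and
$u$ give a $K_4$ minor, which is a contradiction.
\end{proof}

By (2a), the earlier neighbours of each vertex of the quotient form a clique
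of size at most $t-2$. The quotient is therefore chordal with clique number at
most $t-1$, and Theorem~\ref{Chordal} follows from (1b).

The bound given in \cite{vdHW} for (2b) is $2t-6$. It is derived from Lemma~6
of that paper, according to which no vertex has more than $2p$ neighbours in a
LexBFS subtree with $p$ leaves. That lemma needs a small correction for
vertices outside the subtree. In $K_4$ minus an edge, a shortest path between
the two non-adjacent vertices is such a subtree with $p=1$, yet the fourth
vertex has three neighbours on it. This does not affect the original proofs of
Theorems~\ref{Clustered}--\ref{Chordal}, and Theorem~\ref{Full} confirms the
bound $2t-6$.

\subsection*{Notes and acknowledgements}

Extending a complete minor by a connected subgraph that touches all current
branch sets is an old idea; see Andreae \cite{Andreae}, Alon, Seymour and
Thomas \cite{AST}, and Reed and Seymour \cite{RS}. The construction in
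Section~\ref{Decompositions} is that of van den Heuvel, Ossona de Mendez,
Quiroz, Rabinovich and Siebertz \cite{HOQRS}, with the minimal parts
introduced in \cite{vdHW}. Steiner \cite{Steiner} also works with connectors
of minimum order.

Lemma~\ref{Layers} refines the bound on the leaves of subtrees in
\cite[Lemma~8]{vdHW}, and the statement of Lemma~\ref{Colour} is part of that
lemma. Colouring by the parity of the distance from a single root is noted in
\cite{vdHW}, where it gives clustering $t-3$. The new step is to measure
distance from the set $N(D)\cup\{v\}$, which halves this bound. Following a
heavy component to find this set is the usual way of locating a centroid.
Exchange arguments like that in Lemma~\ref{More}\,(2) are familiar from work
on linked and knitted graphs; see \cite{LRY} for example.

\end{document}
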